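\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{An Elementary Construction of Weak Colored Local Rules for Planar Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fernique and Sablik proved that a set of $d$-planes of $\R^n$ is enforced by weak colored local rules if and only if it is recursively closed.
We give a short and self-contained proof.
The geometric part reduces to a single linear rule, the same in every dimension and codimension.
The computational part uses neither the simulation theorem for effective subshifts nor any hierarchical tile set, only averages along rows and a three-line recursive program.
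The thickness of the rules can moreover be taken arbitrarily close to $1$.
\end{abstract}

\section{Introduction}

Finitely many tiles, constrained only in the way neighbors fit together, can be forced to cover the plane in an ordered but non-periodic way.
This phenomenon goes back to Berger's work on the domino problem \cite{Berger}, and it later became a model for quasicrystals.
The standard examples are {\em planar tilings}: one digitizes a $d$-plane of $\R^n$ with faces of unit cubes, and projects the result onto a tiling of $\R^d$ by parallelotopes \cite{deBruijn81}.
Levitov \cite{Levitov} asked which planes can be characterized by {\em local rules} on these tilings.

Fernique and Sablik \cite{FS12,FS} gave a complete answer when tiles may be colored and the digitization may stay at any bounded distance from the plane: the only obstruction is computability.
Their proof starts from the {\em simulation theorem} \cite{AS,DRS}, which realizes any effective one-dimensional subshift in a two-dimensional sofic one, and which itself requires an elaborate hierarchy of computations.
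They apply it to Sturmian words, relax these into quasisturmian words, and lay the result along the ribbons of tilings of dimension two and codimension one.
A synchronization mechanism is added to handle sets of planes.
Two inductions, on the codimension and on the dimension, complete the argument.

This paper gives a simpler proof, based on two observations.

The first is that ribbons are not needed.
After a small deformation, every tiling is drawn on the lattice $\Z^d$.
We write on the hyperplanes $z_1+\dots+z_d=\mathrm{const}$ a single word, whose letters are matrices and whose mean is the wanted slope.
{\em Every line parallel to an axis then reads this same word}, and it can compare it with the tiling by means of a bounded carry.
This treats all dimensions, codimensions and sets of planes at once, with nothing to synchronize.

The second is that one only has to control the mean of this word, which is much easier than controlling an arbitrary effective subshift.
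Following Kari \cite{Kari96,Kari07}, local rules can impose linear inequalities between the means of consecutive rows, and thus run a machine with real registers.
They cannot initialize this machine, but a short recursion in the manner of Hooper \cite{Hooper} makes initialization unnecessary.
The simulation theorem thereby disappears from the proof.

The paper is organized as follows.
Section~\ref{sec:settings} states the theorem and reduces it to tilings with integer edges.
Section~\ref{sec:obstruction} proves that computability is necessary.
Section~\ref{sec:balanced} constructs the word, and Section~\ref{sec:rules} deduces the local rules.
A reader who grants the simulation theorem, as is done in \cite{FS}, can skip Sections~\ref{sec:balance}--\ref{sec:hooper}.
Section~\ref{sec:thickness} improves the thickness and is not needed for the main theorem.

\section{Settings}
\label{sec:settings}

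We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the associated operator norm.
Integer parts and inequalities apply entrywise to vectors and matrices.

\subsection{Planar tilings}

Fix $n>d\geq 2$ and pairwise non-collinear vectors $v_1,\dots,v_n$ spanning $\R^d$.
Let $\pi:\R^n\to\R^d$ be the linear map which sends the $i$-th basis vector $e_i$ to $v_i$.
A {\em type} is a set $J$ of $d$ indices whose vectors $v_i$ are independent, and a {\em tile} of type $J$ is a translate of $\sum_{i\in J}[0,1]v_i$.
By a {\em tiling} we mean a face-to-face tiling of $\R^d$ by such tiles.

Translate a tiling so that the origin is a vertex.
Its {\em lift} \cite{Levitov} is the continuous map $h:\R^d\to\R^n$, affine on each tile, such that $h(0)=0$ and $h(x+v_i)-h(x)=e_i$ for each edge $[x,x+v_i]$.
Thus $\pi h$ is the identity.
The tiling is {\em planar} if
$$
h(\R^d)\subset a+E+[0,t]^n
$$
for some $a\in\R^n$, some $t\geq 1$ and some $d$-dimensional linear subspace $E$ (a {\em plane}, for short).
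The plane $E$ is the {\em slope} of the tiling, and the least such $t$ is its {\em thickness}.

\subsection{Local rules}

{\em Colored local rules} consist of a finite palette and a finite list of forbidden finite patches of colored tiles.
They {\em allow} a tiling if its tiles can be colored so that no forbidden patch occurs.
There are finitely many patches of each radius, so any condition which can be checked within a bounded distance of each vertex amounts to such rules.

A set $\mathcal{E}$ of planes is {\em enforced by colored weak local rules} if there are colored local rules and an integer $t$ such that
\begin{itemize}
\item each plane of $\mathcal{E}$ is the slope of an allowed tiling of thickness $1$;
\item each allowed tiling is planar, with thickness at most $t$ and slope in $\mathcal{E}$.
\end{itemize}

Two conventions are implicit in \cite{FS}.
One is that $d\geq 2$: on a line, rules which allow a tiling also allow a periodic one.
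The other is that the planes considered are {\em admissible}, that is, they are slopes of tilings of thickness $1$, as the first condition requires.\footnote{
No plane is lost if the $v_i$ may vary.
A generic plane is admissible as soon as the $d\times d$ minors of one of its bases have the same signs as those of $\pi$ \cite{deBruijn86,GR}, and admissibility passes to limits.
Finitely many families $(v_i)$ therefore suffice for all planes.
Propositions~\ref{prop:obstruction} and~\ref{prop:rules} do not assume admissibility.
Applied to each family, they give Theorem~\ref{th:main} for arbitrary sets of planes, each tiling using one of the families.}

We also use the corresponding notion on $\Z^k$.
A {\em subshift of finite type} (SFT) is the set of {\em configurations}, that is, maps from $\Z^k$ to a finite set of symbols, which avoid finitely many given finite patterns.

\subsection{Computability}

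The distance between two planes is the largest Euclidean distance from a unit vector of one of them to the other.
A plane is {\em rational} if it has a rational basis.
A set of planes, or of points of $\R^m$, is {\em recursively closed} if its complement is the union of a recursively enumerable family of open balls with rational centers and radii.
Equivalently, some algorithm which reads arbitrarily good rational approximations of a point halts exactly when the point is outside the set (see \cite{Weihrauch}).

\subsection{Results}

We first recall the closest earlier work and what we borrow from it.

\paragraph{Local rules.}
Without colors, only algebraic planes can be enforced \cite{Le}.
With colors, the theorem below is due to Fernique and Sablik, for one plane in \cite{FS12} and for sets of planes in \cite{FS}.
Our compactness argument in Section~\ref{sec:obstruction} is a shortened form of theirs.
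The carries of Section~\ref{sec:rules} play the role of their quasisturmian coding, and they too estimate a lift by traveling in one direction after another.
Deforming tiles to make their edges rational is an idea of Sadun and Williams \cite{SW}.

\paragraph{Hierarchical constructions.}
The simulation theorem was proved in \cite{AS,DRS}, improving on \cite{Hochman}.
A general form of the fixed-point method of \cite{DRS} has recently been given in \cite{CGPV}.
None of these results is used in our proof.

\paragraph{Arithmetic constructions.}
Kari represented real numbers by the means of rows \cite{Kari96} and used this to iterate piecewise affine maps \cite{Kari07}.
Lemma~\ref{lem:kari} is his construction with a parameter.
The mechanism of Lemma~\ref{lem:balance} is that of the Sturmian lattices of Akiyama, Hamada and Ito \cite{AHI}.
That paper and \cite{KLM} obtain quadratic slopes and densities by arithmetic means.

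\paragraph{Immortality.}
Making a machine call itself in order to defeat bad initial conditions is Hooper's idea \cite{Hooper}.
The recursion of Lemma~\ref{lem:hooper} is modeled on its reversible versions \cite{KO,COT}.
Jeandel \cite{Jeandel} already combined Hooper's method with effectively closed sets, to get a machine whose immortal configurations are all non-recursive.

\medskip

We shall prove:

\begin{theorem}[\cite{FS}]\label{th:main}
A set of admissible planes is enforced by colored weak local rules if and only if it is recursively closed.
\end{theorem}

The two implications are Propositions~\ref{prop:obstruction} and~\ref{prop:rules}.
The proof also shows that planarity alone is enforced without any machine (Corollary~\ref{cor:planarity}).
Finally, the thickness $2$ obtained in \cite{FS} for $(n,d)=(3,2)$ can be replaced by $1+\varepsilon$ for all $n$ and $d$ (Proposition~\ref{prop:thickness}).

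\subsection{Integer edges}

\begin{lemma}\label{lem:integer}
The $v_i$ can be replaced by integer vectors, keeping the same set of types, without changing the lifted surfaces $h(\R^d)$ or the sets of such surfaces which colored local rules can define.
\end{lemma}

\begin{proof}
Choose $K$ and a neighborhood $U$ of $\pi$, of diameter at most $1/(2K)$, such that for each $p\in U$ the vectors $pe_i$ are pairwise non-collinear and, for each type $J$, the restriction of $p$ to $\R^J$ has an inverse of norm at most $K$.

Let $p,q\in U$, and let $h$ be the lift of a tiling with edges $pe_i$.
It is $K$-Lipschitz, since it is so on each tile.
Hence $qh=\mathrm{id}+(q-p)h$ differs from the identity by a $\frac12$-Lipschitz map.
By the contraction principle, $qh$ is a homeomorphism of $\R^d$ which changes distances by a factor at most $2$.
It sends the tiling to a tiling with edges $qe_i$ and the same lifted surface, and exchanging $p$ and $q$ gives the inverse operation.
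Around a vertex, the patch of radius $2R$ of either tiling determines the patch of radius $R$ of the other, so local rules correspond to local rules.
Now take $p=\pi$ and $q$ rational, and rescale $\R^d$.
\end{proof}

From now on the $v_i$ are integer vectors, so that all the vertices lie in $\Z^d$.
We denote by $u_1,\dots,u_d$ the canonical basis of $\Z^d$.
We fix positive integers $K$ and $M$ such that every lift is $K$-Lipschitz and maps $\Z^d$ into $\frac1M\Z^n$ (for $M$, take a common multiple of the volumes of the tiles).
We set $C=1+K\|\pi\|$.

\begin{lemma}\label{lem:slope}
Suppose that a lift satisfies $h(x)\in a+\theta(x)+E$ with $\theta(x)\in[0,t]^n$ for all $x$.
Then the plane $E$ is the image of an $n\times d$ matrix $L$ such that $\pi L=I$, $\|L\|\leq K$ and
\begin{equation}\label{eq:slope}
h(x)-Lx=(I-L\pi)(a+\theta(x)).
\end{equation}
In particular, $|h(x)-h(y)-L(x-y)|\leq Ct$ for all $x$ and $y$.
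\end{lemma}

\begin{proof}
As $\pi h$ is the identity, all of $\R^d$ is within bounded distance of $\pi E$.
So $\pi$ maps $E$ bijectively onto $\R^d$; let $L$ be the inverse.
Applying $I-L\pi$, which vanishes on $E$, to $h(x)$ gives \eqref{eq:slope}.
Hence $Lx=\lim_k h(kx)/k$ and $\|L\|\leq K$.
The last claim follows from $\|I-L\pi\|\leq C$.
\end{proof}

\section{Computability obstruction}
\label{sec:obstruction}

\begin{proposition}\label{prop:obstruction}
If colored local rules allow only planar tilings of thickness at most some integer $t$, then the set $\mathcal{E}$ of the slopes of these tilings is recursively closed.
\end{proposition}

\begin{proof}
Code a colored tiling with vertices in $\Z^d$ by writing at each $z\in\Z^d$ the colored tiles which contain $z$, translated by $-z$, and the $d$ increments $h(z+u_j)-h(z)$.
This uses finitely many symbols.
Being the code of a tiling which obeys the rules can be checked in bounded windows, so these codes form an SFT $X$.
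A plane $E$ belongs to $\mathcal{E}$ if and only if some configuration of $X$ satisfies
\begin{equation}\label{eq:close}
\mathrm{dist}(h(z)-h(0),E)\leq nt
\end{equation}
for all $z\in\Z^d$.
Indeed, a tiling of slope $E$ does so.
Conversely, \eqref{eq:close} and Lemma~\ref{lem:slope} keep $Lz$ at bounded distance from $E$, so that $E$ is the image of $L$.

Given $E$, search for an $r$ such that every pattern on $[-r,r]^d$ which contains no forbidden pattern of $X$ violates \eqref{eq:close} at some $z$ of this cube.
Here $h(z)-h(0)$ is the rational vector obtained by adding the increments along a fixed shortest lattice path.
For each $r$, this involves finitely many strict inequalities, which can be confirmed from approximations of $E$ when they hold.
By K\"onig's lemma, the search succeeds exactly when $E\notin\mathcal{E}$.
\end{proof}

\section{Balanced subshifts}
\label{sec:balanced}

\subsection{Realizing a set of means}

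In this section $m$ and $K$ are arbitrary positive integers and $Q=[-K,K]^m$.
A {\em word} is a map $w:\Z\to Q\cap\Z^m$.
It is {\em balanced with mean $\lambda$} if, for all $p\leq q$,
$$
\Big|\sum_{p\leq i<q}w(i)-(q-p)\lambda\Big|\leq 1.
$$
For $\lambda\in Q$, an example is the word
$$
w_\lambda(i)=\lfloor(i+1)\lambda\rfloor-\lfloor i\lambda\rfloor.
$$
We consider SFTs on $\Z^2$ whose symbols have a component in $Q\cap\Z^m$, called the {\em letter}, which is constant along columns.
A configuration thus {\em spells} a word $w$, where $w(i)$ is the letter of the $i$-th column.
Such an SFT {\em realizes} a set $\Lambda\subset Q$ if it spells $w_\lambda$ for every $\lambda\in\Lambda$, and spells only balanced words with mean in $\Lambda$.

\begin{proposition}\label{prop:key}
Every recursively closed set $\Lambda\subset Q$ is realized by an SFT.
\end{proposition}

Let us first note that this is immediate from the simulation theorem \cite{AS,DRS}.
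That theorem states that, if a set $S$ of words is defined by a recursively enumerable list of forbidden factors, then some SFT spells exactly the words of $S$.
It suffices to forbid a finite word once the rational box of the means compatible with it is found to miss $\Lambda$.
The rest of this section gives a direct proof.

\subsection{Enforcing balance}
\label{sec:balance}

\begin{lemma}\label{lem:balance}
The whole cube $Q$ is realized by an SFT.
\end{lemma}

\begin{proof}
Besides $w(i)$, write at $(i,j)$ the letter $w'(i+j)$ of a second word, constant along antidiagonals, and a carry $c(i,j)\in\{0,1\}^m$.
Impose
$$
w'(i+j)-w(i)=c(i+1,j)-c(i,j).
$$
This holds with $w=w'=w_\lambda$ and $c(i,j)=\lfloor(i+j)\lambda\rfloor-\lfloor i\lambda\rfloor-\lfloor j\lambda\rfloor$.
Conversely, summing the rule along a row gives
$$
\Big|\sum_{p\leq i<q}w'(i+j)-\sum_{p\leq i<q}w(i)\Big|\leq 1.
$$
Average this over $0\leq j<N$, and let $N$ grow along a sequence for which $\frac1N\sum_{0\leq j<N}w'(j)$ has a limit $\lambda$.
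The average of the first sum tends to $(q-p)\lambda$, so $w$ is balanced with mean $\lambda$.
\end{proof}

\subsection{From machines to subshifts}

A {\em machine} has finitely many {\em states}, $\ell$ {\em registers} with values in $[0,1]$, and finitely many {\em transitions}.
It depends on a parameter $\lambda\in Q$.
Each transition leads from one state to another and is labeled by a system of linear inequalities
$$
G\,(\lambda,x,x')\leq b,
$$
where $G$ is an integer matrix, $b$ is an integer vector, and $x,x'\in[0,1]^\ell$ are the old and new values of the registers.
A {\em snapshot} is a state together with values of the registers.
A {\em run} is a sequence of snapshots, each related to the next by a transition.
It may start from any snapshot.
The parameter $\lambda$ is {\em immortal} if there is an infinite run.

\begin{lemma}\label{lem:kari}
The set of immortal parameters of a machine is realized by an SFT.
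\end{lemma}

\begin{proof}
We add three layers to the SFT of Lemma~\ref{lem:balance}.
Each row $j$ is labeled by a transition, say with system $(G_j,b_j)$, which ends in the state where the transition of row $j+1$ starts.
Each site holds bits $\beta(i,j)\in\{0,1\}^\ell$ and an integer vector $\gamma(i,j)$ of norm at most $\|G_j\|+1$.
We impose
$$
G_j\,\big(w(i),\beta(i,j),\beta(i,j+1)\big)\leq b_j+\gamma(i+1,j)-\gamma(i,j).
$$

Consider a configuration, and let $\lambda$ be the mean of $w$.
By diagonal extraction, there is a sequence of integers $N$ along which $\frac1N\sum_{0\leq i<N}\beta(i,j)$ has a limit $x_j$ for every $j$.
Averaging the rule gives $G_j(\lambda,x_j,x_{j+1})\leq b_j$, so $\lambda$ is immortal.

Conversely, let $\lambda$ be immortal.
By compactness there is a run indexed by $\Z$, with register values $x_j$.
Label the rows by its transitions, and take $w=w_\lambda$ and $\beta(i,j)=w_{x_j}(i)$.
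With $\xi_j=(\lambda,x_j,x_{j+1})$, take
$$
\gamma(i,j)=G_j\lfloor i\xi_j\rfloor-\lfloor iG_j\xi_j\rfloor,
$$
which has norm at most $\|G_j\|+1$.
The rule becomes $\lfloor(i+1)G_j\xi_j\rfloor-\lfloor iG_j\xi_j\rfloor\leq b_j$.
This holds because $G_j\xi_j\leq b_j$ and $b_j$ is an integer vector.
\end{proof}

\subsection{From recursively closed sets to machines}
\label{sec:hooper}

As usual, a register can serve as a stack over an alphabet $\{1,\dots,k\}$.
{\em Pushing} the symbol $a$ is the map $x\mapsto(x+2a)/(2k+2)$.
These $k$ maps send $[0,1]$ onto disjoint closed subintervals.
The {\em top} of the stack is $a$ if the register lies in the $a$-th subinterval, and {\em popping} $a$ is then the inverse map.
A run which needs the top of a stack that has none is blocked.
All these operations are given by linear inequalities with rational coefficients, so finite programs acting on stacks are machines.

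We first build a machine which tests $\lambda$, provided that it starts in the right state.

\begin{lemma}\label{lem:verifier}
If $\Lambda\subset Q$ is recursively closed, there is a machine $V$ with a state $q_0$ such that:
\begin{enumerate}
\item[(a)] if $\lambda\in\Lambda$, an infinite run starts from $q_0$ whatever the registers contain;
\item[(b)] if $\lambda\notin\Lambda$, the runs which start from $q_0$ have bounded length;
\item[(c)] two runs which start from $q_0$, have the same length and end with the same snapshot also start with the same snapshot.
\end{enumerate}
\end{lemma}

\begin{proof}
After an affine change of parameter, we may replace $Q$ by $[0,1]^m$.
We can enumerate rational open balls $B(c,r)$ for the maximum norm, with $c\in[0,1]^m$ and $r\leq\frac14$, which cover $[0,1]^m\setminus\Lambda$ and are such that $B(c,5r)$ misses $\Lambda$.
Indeed, it suffices to list those for which $B(c,5r)$ lies in one of the balls which enumerate the complement of $\Lambda$.

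From $q_0$, the machine pushes a bottom symbol on two stacks, and never looks below these symbols.
It uses the two stacks as the tape of a deterministic Turing machine which runs forever and performs this enumeration.
It has $m+1$ further registers, $p\in[0,1]^m$ and $\rho\in[0,1]$, on which it acts only by the maps $x\mapsto x/2$ and $x\mapsto(x+1)/2$.
Composing these maps brings a register into any prescribed dyadic interval, whatever it contained.
For each ball, the machine ensures in this way that $|p-c|\leq r$ and $2r\leq\rho\leq4r$.
It then requires
$$
|\lambda-p|\geq\rho.
$$
This test consists of $2m$ parallel transitions which leave the registers unchanged.

If $\lambda\in\Lambda$, then $|\lambda-p|\geq4r$ and every test is passed.
Otherwise $\lambda$ lies in one of the balls, for which $|\lambda-p|<2r$ and the test fails.
Finally, all the runs from $q_0$ apply the same sequence of maps to the registers as long as they last, and these maps are injective.
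This gives (a), (b) and (c).
\end{proof}

It remains to force every infinite run to contain long runs of $V$ from $q_0$.

\begin{lemma}\label{lem:hooper}
Every recursively closed set $\Lambda\subset Q$ is the set of immortal parameters of a machine.
\end{lemma}

\begin{proof}
The machine has the registers of $V$, and keeps a state $q$ of $V$ in its own state.
It can thus {\em do} a step of $V$, or {\em undo} one by following any transition of $V$ backwards.
It has two more stacks $A$ and $B$, whose symbols are a {\em token} and the {\em markers} $(i,q')$, where $i\in\{1,2\}$ and $q'$ is a state of $V$.
Its program is the following, a loop being left when the top of its stack is a marker.
\begin{enumerate}
\item While the top of $A$ is a token:\\
pop it; \textsc{Call}; push a token on $B$; do a step of $V$.
\item While the top of $B$ is a token:\\
pop it; undo a step of $V$; \textsc{Call}; push a token on $A$.
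\item Require $q=q_0$; \textsc{Return}.
\end{enumerate}
Here \textsc{Call} and \textsc{Return} are abbreviations:
\begin{itemize}
\item \textsc{Call}, in line $i$: push $(i,q)$ on $A$, exchange the contents of $A$ and $B$, set $q$ to $q_0$, and go to line 1.
\item \textsc{Return}: exchange the contents of $A$ and $B$, pop a marker $(i,q')$ from $A$, set $q$ to $q'$, and resume line $i$ just after its \textsc{Call}.
\end{itemize}
Let $\#A$ and $\#B$ be the numbers, possibly infinite, of consecutive tokens at the top of the stacks.
The {\em size} of a call is the value of $\#B$ when it is made.
Consider an infinite run.
Dropping a few steps, we assume that it starts at the test of a loop.

\medskip
\noindent{\em Claim 1. A call of finite size $k$ returns, restores $q$ and all the registers, and performs a run of $V$ of length $k$ from $q_0$.}

We use induction on $k$.
After the exchange, $\#A=k$ and the new marker is on top of $B$.
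Line 1 is thus iterated $k$ times, with calls of sizes $0,\dots,k-1$.
By induction these have no effect, so $V$ does $k$ steps from $q_0$.
Line 2 is then iterated $k$ times, with calls of sizes $k-1,\dots,0$.
It puts the tokens back and undoes $k$ steps.
The run being infinite, the requirement $q=q_0$ is met.
The undone steps, read forwards, are therefore a second run of length $k$ from $q_0$ with the same final snapshot.
By (c), the registers of $V$ have recovered their values, and \textsc{Return} restores the rest.

\medskip
\noindent{\em Claim 2. There are calls of arbitrarily large finite size.}

A call of infinite size makes calls of sizes $0,1,2,\dots$ in line 1.
So suppose that all sizes are at most some integer $k_0$.
By Claim 1 every call returns and has no effect, so we ignore what happens inside calls.
Line 1 cannot loop forever, since each iteration increases the size of the next call.
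Nor can line 2, since each iteration decreases it.
Hence the run executes infinitely many \textsc{Return}s which match none of its calls.

Consider one of them, and let $k$ be the value of $\#A$ just before it.
Just after it, $\#B=k$.
Before the next one, the machine reaches the test of line 2 with $\#B\geq k$.
If $k\geq1$, it then makes a call of size at least $k-1$.
Hence $k\leq k_0+1$.
On the other hand, the machine pushes an extra token just after the \textsc{Return}, and complete iterations of the loops preserve $\#A+\#B$.
As $\#B=0$ in line 3, we have $\#A\geq k+1$ just before the next \textsc{Return}.
So $k$ is bounded and increases forever, a contradiction.

\medskip
The two claims and (b) show that an immortal parameter lies in $\Lambda$.

Conversely, let $\lambda\in\Lambda$.
The induction of Claim 1 shows that any call of finite size whose tokens lie on a marker can be carried out: use (a) in line 1, and retrace the same steps in line 2.
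Start in line 1 with $q=q_0$, a marker on top of $B$, and infinitely many tokens on $A$ (the fixed point of the map which pushes a token).
By (a), line 1 can loop forever.
\end{proof}

Lemmas~\ref{lem:kari} and~\ref{lem:hooper} together prove Proposition~\ref{prop:key}.

\section{Weak colored local rules}
\label{sec:rules}

We return to tilings and to the constants $K$, $M$ and $C$ of Section~\ref{sec:settings}.
The following proposition completes the proof of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:rules}
Let $\mathcal{E}$ be a recursively closed set of planes.
There are colored local rules which allow every tiling of thickness $1$ with slope in $\mathcal{E}$, and allow only planar tilings of thickness at most $2d(2C+3)$ with slope in $\mathcal{E}$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of $n\times d$ matrices $L$ with entries in $[-K,K]$, with $\pi L=I$, and with image in $\mathcal{E}$.
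It is recursively closed, since the image of a matrix of rank $d$ is computable from this matrix.
By Proposition~\ref{prop:key} with $m=nd$, some SFT $Y$ realizes $\Lambda$.
Its letters are integer $n\times d$ matrices.
For $z\in\Z^d$, set
$$
s(z)=z_1+\dots+z_d
\qquad\text{and}\qquad
\sigma(z)=(s(z),z_2)\in\Z^2.
$$

\noindent{\em The rules.}
We color the points of $\Z^d$ rather than the tiles.
This makes no difference, since a tile can list the colors of the integer points it contains, tiles being required to agree on common points.
The color of $z$ consists of a symbol of $Y$ and of $d$ carries $c_1(z),\dots,c_d(z)\in\frac1M\Z^n$, of norm at most $C+1$.

The first rule is that the symbols form $y\circ\sigma$ for some $y\in Y$.
This is a local condition.
Indeed, it says that the symbols are invariant under finitely many generators of $\ker\sigma$, and that they obey the rules of $Y$ on each coset of $\Z u_1+\Z u_2$, which $\sigma$ maps bijectively onto $\Z^2$.
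If $y$ spells $w$, the letter at $z$ is then $w(s(z))$.

The second rule, also local, is that for all $z$ and $j$,
\begin{equation}\label{eq:rule}
h(z+u_j)-h(z)=w(s(z))\,u_j+c_j(z+u_j)-c_j(z).
\end{equation}

\noindent{\em Allowed tilings are planar.}
The word $w$ is balanced with some mean $L\in\Lambda$.
Each step $u_j$ increases $s$ by one, so the letters met between $z$ and $z+ku_j$ are consecutive letters of $w$.
Summing \eqref{eq:rule} along this segment thus gives
$$
|h(z+ku_j)-h(z)-kLu_j|\leq 1+2(C+1).
$$
Any $z\in\Z^d$ is joined to the origin by $d$ such segments, so $|h(z)-Lz|\leq d(2C+3)$.
All the vertices are therefore lifted into a tube of thickness $2d(2C+3)$ around the image of $L$, which belongs to $\mathcal{E}$.
By convexity, so are the tiles.

\medskip
\noindent{\em Tilings of thickness $1$ are allowed.}
Consider one with slope in $\mathcal{E}$, and let $L\in\Lambda$ be given by Lemma~\ref{lem:slope}.
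Choose $y\in Y$ which spells $w_L$, and set
\begin{equation}\label{eq:carry}
c_j(z)=h(z)-h\big(z-s(z)u_j\big)-\lfloor s(z)L\rfloor\,u_j.
\end{equation}
Lemma~\ref{lem:slope} gives $|c_j(z)|\leq C+1$.
The point $z-s(z)u_j$ does not change when $u_j$ is added to $z$, so \eqref{eq:rule} holds.
\end{proof}

To enforce planarity alone, the machines can be left out.

\begin{corollary}\label{cor:planarity}
The above rules, with the SFT of Lemma~\ref{lem:balance} in place of $Y$, allow every tiling of thickness $1$ and only planar tilings of bounded thickness.
\end{corollary}

\begin{proof}
The proof is unchanged, except that we must check that the mean $L$ has rank $d$.
Since $h(z)-Lz$ is bounded, so is its image $z-\pi Lz$ under $\pi$, whence $\pi L=I$.
\end{proof}

\section{Reducing the thickness}
\label{sec:thickness}

The same rule gives an almost optimal thickness when it is applied with a finer precision.

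\begin{proposition}\label{prop:thickness}
For every $\varepsilon>0$, Proposition~\ref{prop:rules} holds with $1+\varepsilon$ in place of $2d(2C+3)$.
\end{proposition}

\begin{proof}
Let $N$ be a large integer and $D=C+d\|\pi\|$.
Realize $N\Lambda$ instead of $\Lambda$, and divide the letters by $N$.
A spelled word is now balanced up to an error $1/N$, with some mean $L\in\Lambda$.
In particular, each of its letters is within $1/N$ of $L$, entrywise.
Give each $z\in\Z^d$ an additional color $\eta(z)\in\{0,\frac1N,\dots,1\}^n$, meant to approximate the position of $h(z)$ in the tube, and set
$$
g(z)=h(z)-\big(I-w(s(z))\,\pi\big)\,\eta(z).
$$
Then
\begin{equation}\label{eq:g}
|g(z)-h(z)+(I-L\pi)\eta(z)|\leq d\|\pi\|/N.
\end{equation}
We impose \eqref{eq:rule} on $g$ instead of $h$, with carries in $\frac{1}{MN^2}\Z^n$ of norm at most $(2D+1)/N$.

For a tiling of thickness $1$ with slope in $\mathcal{E}$, take $L$, $a$ and $\theta$ as in Lemma~\ref{lem:slope}.
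Choose $w=\frac1N w_{NL}$, and $\eta(z)$ within $1/N$ of $\theta(z)$.
By \eqref{eq:slope} and \eqref{eq:g}, $g(z)-Lz$ is within $D/N$ of the constant $(I-L\pi)a$.
Formula \eqref{eq:carry}, with $g$ and $\frac1N\lfloor s(z)NL\rfloor$ in place of $h$ and $\lfloor s(z)L\rfloor$, thus gives suitable carries.

Conversely, in an allowed tiling, summing along $d$ segments gives
$$
|g(z)-g(0)-Lz|\leq d(4D+3)/N.
$$
By \eqref{eq:g}, $h(z)$ is then within $O(1/N)$ of
$$
g(0)+L\big(z-\pi\eta(z)\big)+\eta(z)\ \in\ g(0)+L\R^d+[0,1]^n,
$$
with a constant independent of $N$.
The thickness is thus $1+O(1/N)$.
\end{proof}

This argument does not reach thickness exactly $1$, that is, strong local rules.

\end{document}
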